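\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\n{\mathfrak{n}_-}
\def\al{\alpha}
\def\la{\lambda}
\def\ep{\epsilon}
\def\ee{\mathbf{e}}
\def\Wr{\mathrm{Wr}}

\begin{document}
\title[The dynamical Weyl group and Bethe vectors]
{The Dynamical Weyl Group Acts on Bethe Vectors by Reproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bethe equations of the trigonometric Gaudin model depend on a weight
$\la$. The reproduction procedure turns a solution into solutions with
weights $w\cdot\la$, where $w$ lies in the Weyl group. Mukhin and Varchenko
conjectured that the Bethe vectors of these solutions are related, up to
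scalars, by the dynamical Weyl group, and proved this for $sl_2$. We prove
the conjecture for every simple Lie algebra and, for generic $\la$, for every
symmetrizable Kac--Moody algebra. We compute the scalars, and obtain similar
results for the quasi-periodic and elliptic Gaudin models.
\end{abstract}
\maketitle

\noindent{\bf Mathematics subject classification:} Primary 82B23;
Secondary 17B67, 17B80.

\section{Introduction}

Start from the elementary integral
$$\int_0^x x^{\la}(x-z)\,dx=\frac{x^{\la+1}(x-t)}{\la+2},\qquad
t=\frac{\la+2}{\la+1}\,z .$$
The number $t$ solves the equation $(-\la-2)/t+1/(t-z)=0$. This is the Bethe
equation with weight $-\la-2$ for the $sl_2$-module $\C^2$. If $v$ is the
highest vector of $\C^2$, then the Bethe vector is
\begin{equation}\label{i1}
\frac{t}{t-z}\,fv=(\la+2)\,fv .
\end{equation}
On the other hand, let $v_\la$ generate a Verma module, $\la\in\Z_{\ge0}$.
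Then
\begin{equation}\label{i2}
f^{\la+2}(v_\la\otimes v)=f^{\la+1}v_\la\otimes(\la+2)fv+f^{\la+2}v_\la\otimes v ,
\end{equation}
and the coefficient of the singular vector $f^{\la+1}v_\la$ in (\ref{i2}) is
the vector (\ref{i1}).

Both computations make sense for other Lie algebras. The first becomes the
\emph{reproduction procedure} of \cite{ScV,MV1,MV2}, which attaches to a
solution of the Bethe equations one descendant for each simple root. The
second becomes the \emph{dynamical Weyl group} of \cite{TV,EV}. Two
conjectures are made in \cite{MV2}.
\begin{itemize}
\item[(I)] For nonintegral $\la$, reproduction can be iterated indefinitely,
even through tuples whose roots collide.
\item[(II)] The dynamical Weyl operator $A_w(\la)$ sends the Bethe vector of a
solution to a multiple of the Bethe vector of its $w$-descendant, provided
this descendant is again a solution.
\end{itemize}
In that paper (I) is proved in some classical types, and (II) for $sl_2$.

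In this paper we prove (I) for all symmetrizable Kac--Moody algebras. We prove
(II) for all simple Lie algebras whenever $\la$ is nonintegral on the coroots,
and for all symmetrizable Kac--Moody algebras when $\la$ is generic. With the
normalization used in (\ref{i1}), the multiple in (II) is an explicit product
of linear functions of $\la$ and their inverses. It depends neither on the
solution nor on the marked points.

The method comes from Markov and Varchenko \cite{MaV}, who identified the
action of the lattice part of the dynamical affine Weyl group on hypergeometric
integrals for $sl_N$. They put an auxiliary Verma module at the origin and
expand the weight function in a way adapted to a parabolic subalgebra. A
partial fraction identity then trades multiplication by the coordinates for
lowering operators, and the inverse Shapovalov form removes the Verma module.
We apply these steps to a minimal parabolic subalgebra. This gives the
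reflections, which change the number of variables and are not considered in
\cite{MaV}.

For finite-dimensional $\g$, a solution and its descendants define the same
oper \cite{F}. Where the spectrum of the Gaudin algebra is known to be simple,
see \cite{MTV,FFRy,IKR}, this offers another approach to the proportionality
in (II). That approach does not give the scalars, and it is not available for
Kac--Moody algebras. We know of no published proof of (II) beyond $sl_2$.

The trigonometric model has a limit, the quasi-periodic Gaudin model, in which
the dynamical Weyl group becomes the ordinary one. We also prove the
corresponding conjecture of \cite{MV2}. The XXX model, which is studied there
as well, is not treated here.

Sections \ref{sB}--\ref{sV} introduce the Bethe equations, the dynamical Weyl
group and the Bethe vectors. The main result is Theorem~\ref{main}.
Section~\ref{sP} contains an identity for weight functions on which the proof
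rests. Conjecture (I) is proved in Section~\ref{sF}, and Theorem~\ref{main} in
Section~\ref{sM}. Appendix~A treats the quasi-periodic model. In Appendix~B we
extend an elliptic result of \cite{ThV} from $sl_2$ to all simple Lie algebras.

\section{Bethe equations and reproduction}\label{sB}

\subsection{Preliminaries}
Let $\g=\n\oplus\h\oplus\mathfrak n_+$ be a symmetrizable Kac--Moody algebra
with Chevalley generators $e_i,f_i$, simple roots $\al_i$, $i=1,\dots,r$, and
invariant form $(\,,\,)$. Set $a_{ik}=\langle\al_k,\al_i^\vee\rangle$ and
$Q_+=\sum\Z_{\ge0}\al_i$. For a weight $\la$ write
$\la_i=\langle\la,\al_i^\vee\rangle$. Fix $\rho$ with all $\rho_i=1$. The Weyl
group $W$ has simple reflections $s_i$, and $w\cdot\la=w(\la+\rho)-\rho$. The
Verma module with highest vector $v_\la$ is denoted by $M_\la$.

Fix distinct nonzero numbers $z_1,\dots,z_N$ and dominant integral weights
$\Lambda_1,\dots,\Lambda_N$. Let $V$ be the tensor product of the irreducible
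modules with these highest weights, and $v_\Lambda\in V$ the product of the
highest vectors. Set
$$T_i(x)=\prod_j(x-z_j)^{\langle\Lambda_j,\al_i^\vee\rangle},\qquad
\Wr(p,q)=pq'-p'q .$$

\subsection{Bethe equations}
Let $y=(y_1,\dots,y_r)$ be a tuple of nonzero polynomials. Its \emph{weight} is
$\nu=\sum\Lambda_j-\beta_0$, where $\beta_0=\sum(\deg y_i)\al_i$. Let
$t_1,\dots,t_l$ be the roots of all the $y_i$. We put $c(a)=i$, and say that
$t_a$ has color $i$, if $t_a$ comes from $y_i$. Set
$$R_i=R_i(y)=T_i\prod_{k\ne i}y_k^{-a_{ik}} .$$
The tuple is \emph{admissible} if $y_i$ is coprime to $xR_i$ for all $i$. It is
\emph{critical for $\la$} if moreover each $y_i$ has simple roots and the
\emph{Bethe equations}
\begin{equation}\label{BAE}
\frac{(\la,\al_{c(a)})}{t_a}+\sum_j\frac{(\Lambda_j,\al_{c(a)})}{t_a-z_j}
-\sum_{b\ne a}\frac{(\al_{c(a)},\al_{c(b)})}{t_a-t_b}=0,\qquad a=1,\dots,l,
\end{equation}
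hold. Terms with zero numerator are omitted. The equations say that
$x^{\la_i}R_i/y_i^2$ has no residues at the roots of $y_i$. A critical tuple is
\emph{isolated} if its roots form an isolated solution of (\ref{BAE}).

We need a holomorphic version of these notions. Let $D$ be $\C$ or the
universal cover of $\C^*$. Let $\hat T_i$ be nonzero holomorphic functions on
$D$, and put $\hat R_i=\hat T_i\prod_{k\ne i}y_k^{-a_{ik}}$. Call a tuple of
holomorphic functions \emph{good} if, for all $i$, the zeros of $y_i$ are simple,
they are not zeros of $\hat R_i$, and $\hat R_i/y_i^2$ has no residues. For
$D=\C$ and $\hat T_i=x^{\la_i}T_i$ with $\la_i\in\Z_{>0}$, a tuple of
polynomials is good if and only if it is critical for $\la$.

\begin{lemma}[cf. \cite{MV1}]\label{pencil}
Let $y$ be good. The solutions of $\Wr(y_i,Y)=\hat R_i$ are holomorphic on $D$
and form a line $Y+cy_i$. Each zero of $\hat R_i$ is a zero of exactly one of
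them. Replacing $y_i$ by any other solution gives a good tuple.
\end{lemma}

\begin{proof}
The solutions are $y_i\int\hat R_i/y_i^2$, which gives the first two claims.
Let $Y$ have no common zero with $\hat R_i$. The equation shows that the zeros
of $Y$ are simple, and that $\hat R_i/Y^2=-(y_i/Y)'$ has no residues. Let
$k\ne i$ and $a_{ik}\ne0$. At a zero of $y_k$ the Wronskian vanishes, so
$Y'/Y=y_i'/y_i$ there. Thus the residue condition
$\hat R_k'/\hat R_k=y_k''/y_k'$ is preserved.
\end{proof}

\subsection{Reproduction}
Let $y$ be a tuple of convergent power series with nonzero constant terms, and
let $n=\la_i+1\notin\Z_{\le0}$. The equation
\begin{equation}\label{rep}
\Wr(y_i,x^{n}\tilde y_i)=x^{n-1}R_i
\end{equation}
has a unique power series solution, namely
\begin{equation}\label{series}
\tilde y_i=y_i\sum_{j\ge0}\frac{g_j}{n+j}\,x^j,\qquad\text{where}\quad
R_i/y_i^2=\sum_{j\ge0} g_jx^j .
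\end{equation}
It converges, and $\tilde y_i(0)\neq0$. \emph{Reproduction in the direction $i$}
replaces $y_i$ by $\tilde y_i$ and $\la$ by $s_i\cdot\la$. If $y$ and
$\tilde y_i$ are polynomial and $n\notin\Z$, then
$\deg\tilde y_i=\deg R_i-\deg y_i$, so the weight $\nu$ is replaced by $s_i\nu$.

For a word $(i_1,\dots,i_q)$ set $w_m=s_{i_m}\cdots s_{i_1}$ and
$$\la^m=w_m\cdot\la,\quad \nu^m=w_m\nu,\quad
n_m=\langle\la^{m-1}+\rho,\al_{i_m}^\vee\rangle,\quad
h_m=\langle\nu^{m-1},\al_{i_m}^\vee\rangle .$$
Define $d_i^m$ by $\la-\la^m=\sum d_i^m\al_i$. If no $n_m$ lies in $\Z_{\le0}$,
successive reproduction in the directions $i_1,\dots,i_q$ gives the
\emph{descendants} $y^1,\dots,y^q$ of $y=y^0$.

\section{The dynamical Weyl group}\label{sD}

Put $n=\la_i+1$ and $h=\langle\nu,\al_i^\vee\rangle$. Define
$A_i(\la):V[\nu]\to V[s_i\nu]$ by the finite sum
\begin{equation}\label{A}
A_i(\la)=\sum_{k\ge\max(0,-h)}(-1)^k\,\frac{n}{n-k}\;
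\frac{f_i^{\,h+k}\,e_i^{\,k}}{(h+k)!\,k!}\,.
\end{equation}
For a reduced word with $w=w_q$ set
$A_w(\la)=A_{i_q}(\la^{q-1})\cdots A_{i_1}(\la^0)$. These are the dynamical Weyl
operators of \cite{TV,EV}, up to a shift of the argument, and they depend only
on $w$. The next lemma is their defining property.

If $\xi\in M_\la\otimes V$ has weight $\la+\nu$, we write
$\xi=v_\la\otimes v+\dots$ to indicate its component in $v_\la\otimes V[\nu]$.

\begin{lemma}\label{verma}
Let $n$ and $n+h$ be positive integers, and let $V[\nu+k\al_i]=0$ for $k\ge n$.
Let $\xi=v_\la\otimes v+\dots$ be a singular vector. Then $f_i^{n+h}\xi$ is a
singular vector of $M'\otimes V$, where
$M'=U(\n)f_i^nv_\la\cong M_{s_i\cdot\la}$, and
$$f_i^{n+h}\xi=f_i^nv_\la\otimes\frac{(n+h)!}{n!}\,A_i(\la)v+\dots$$
\end{lemma}

\begin{proof}
The $\al_i^\vee$-weight of $\xi$ is $n+h-1$. So $f_i^{n+h}\xi$ is singular. It
also vanishes in $(M_\la/M')\otimes V$, where $e_i$ and $f_i$ are locally
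nilpotent. The equation $e_i\xi=0$ shows that the coefficient of $f_i^kv_\la$
in $\xi$ is
$$v_k=\frac{(-1)^k\,e_i^kv}{k!\,(n-1)(n-2)\cdots(n-k)}$$
for $k<n$, and it is zero for $k\ge n$. The coefficient of $f_i^nv_\la$ in
$f_i^{n+h}\xi$ is $\sum_k\binom{n+h}{n-k}f_i^{h+k}v_k$, as claimed.
\end{proof}

\section{Bethe vectors}\label{sV}

Put $z_0=0$, and attach the factor $M_\la$ of $M_\la\otimes V$ to this point.
For $x_1,\dots,x_l\in\n$ and
$\mathbf v=v_0\otimes\dots\otimes v_N\in M_\la\otimes V$, the \emph{weight
function} of \cite{SV} is
\begin{equation}\label{wf}
\omega(x_1,\dots,x_l;\mathbf v)=\sum\bigotimes_{j=0}^N
\frac{x_{a_1}\cdots x_{a_p}\,v_j}
{(t_{a_1}-t_{a_2})\cdots(t_{a_{p-1}}-t_{a_p})(t_{a_p}-z_j)}\,.
\end{equation}
The sum runs over all ways to distribute $1,\dots,l$ into $N+1$ ordered,
possibly empty, strings $(a_1,\dots,a_p)$, one for each $j$. As a function of
$t_1$, it has simple poles and vanishes at infinity. Computing the residues
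gives the Ward identity of \cite{FFR},
\begin{equation}\label{ward}
\begin{split}
\omega(x_1,\dots,x_l;\mathbf v)={}&\sum_{b>1}
\frac{\omega(x_2,\dots,[x_1,x_b],\dots,x_l;\mathbf v)}{t_1-t_b}\\
&+\sum_{j=0}^N\frac{\omega(x_2,\dots,x_l;x_1^{(j)}\mathbf v)}{t_1-z_j}\,.
\end{split}
\end{equation}
Here $x^{(j)}$ acts in the $j$-th factor. Define
\begin{equation}\label{Om}
\Omega(y)=t_1\cdots t_l\;\omega(f_{c(1)},\dots,f_{c(l)};v_\la\otimes v_\Lambda)
=v_\la\otimes b(y)+\dots
\end{equation}
Thus $b(y)=t_1\cdots t_l\,\omega_V(y)\in V[\nu]$, where $\omega_V$ is the weight
function of $V$ alone. When $y$ is critical, $b(y)$ is called the \emph{Bethe
vector}. It is an eigenvector of the trigonometric Gaudin Hamiltonians, see
\cite{MV2}, but we shall not use this.

\begin{lemma}\label{reg}
The rational function $\Omega$ is regular at admissible tuples. Its poles lie
on the hyperplanes $t_a=t_b$ with $a_{c(a)c(b)}<0$, and $t_a=z_j$ with $j\geq1$
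and $(\Lambda_j,\al_{c(a)})\ne0$.
\end{lemma}

\begin{proof}
The factor $t_1\cdots t_l$ removes the poles at the origin. By (\ref{ward}), the
residue along any other hyperplane not listed contains a vanishing commutator
$[f_i,f_k]$ or a vanishing vector $f_i^{(j)}v_\Lambda$.
\end{proof}

\begin{lemma}\label{sing}
If $y$ is critical for $\la$, then $\Omega(y)$ is a singular vector. If in
addition $M_\la$ is irreducible, then $b(y)\ne0$.
\end{lemma}

The first claim is well known \cite{RV}. A proof of the lemma is given in
Section~\ref{exp}.

\section{The main result}\label{sR}

We begin with conjecture (I).

\begin{theorem}\label{fertile}
Let $y$ be critical for $\la$. Let $(i_1,\dots,i_q)$ be any word such that no
$n_m$ lies in $\Z_{\le0}$. Then $y^1,\dots,y^q$ are tuples of polynomials. If
$y^m$ is admissible, then it is critical for $\la^m$.
\end{theorem}

Our main theorem is an exact form of conjecture (II).

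\begin{theorem}\label{main}
Let $y$ be an isolated critical tuple for $\la$, of weight $\nu$. Let
$w=s_{i_q}\cdots s_{i_1}$ be a reduced decomposition such that no $n_m$ is an
integer. If $y^q$ is admissible, then
\begin{equation}\label{eqmain}
b(y^q)=\prod_{m=1}^q\frac{\Gamma(n_m+h_m+1)}{\Gamma(n_m+1)}\;A_w(\la)\,b(y).
\end{equation}
\end{theorem}

Since the $h_m$ are integers, the scalar is a rational function of $\la$. The
assumption that $y$ is isolated is usually automatic.

\begin{proposition}\label{isol}
Suppose that $\langle\la,\al^\vee\rangle\notin\Z$ for all real roots $\al$.
Suppose also that $2(\la+\nu+\rho,\beta)+(\beta,\beta)\ne0$ for all nonzero
$\beta$ with $\beta_0-\beta\in Q_+$ and $W\beta\subset Q_+$. Then every critical
tuple of weight $\nu$ is isolated.
\end{proposition}

If $\g$ is finite-dimensional, then no such $\beta$ exists, and the first
assumption makes $M_\la$ irreducible. We obtain the following.

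\begin{corollary}
Let $\g$ be a finite-dimensional simple Lie algebra, and let
$\langle\la,\al^\vee\rangle\notin\Z$ for all roots $\al$. For every critical
tuple $y$ and every $w$ with admissible descendant, formula (\ref{eqmain})
holds and both sides are nonzero.
\end{corollary}

\noindent{\bf Example.} Let $\g=sl_2$, $N=1$, $T=(x-z)^p$ and $y=1$. Then
$\tilde y=x^{-n}\int_0^xx^{n-1}T\,dx$ and
$b(\tilde y)=\frac{\tilde y(0)}{\tilde y(z)}f^pv_\Lambda$. Formula
(\ref{eqmain}) says that
$\tilde y(0)/\tilde y(z)=\Gamma(n+p+1)/(\Gamma(n+1)\,p!)$. This is Euler's
evaluation of the beta integral.

\medskip
\noindent{\bf Application to extremal weights.} For any $\g$, the tuple
$y=(1,\dots,1)$ is critical and isolated. Only the terms with $k=0$ in
(\ref{A}) contribute. So the weight function at an admissible descendant sums
to
$$b(y^q)=\prod_{m=1}^q\binom{n_m+h_m}{h_m}\;
f_{i_q}^{h_q}\cdots f_{i_1}^{h_1}v_\Lambda .$$

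\noindent{\bf Remark.} Theorem~\ref{main} assumes nothing about the intermediate
tuples $y^1,\dots,y^{q-1}$, and they can fail to be admissible. For instance, if
$y=1$ and $T=(x-z_1)(x-z_2)$ with $z_2=nz_1/(n+2)$, then $\tilde y(z_1)=0$. For
this reason the theorem does not follow from the case of simple reflections.

\section{Weight functions and powers of $f_i$}\label{sP}

\subsection{Statement of the result}
The following identity holds for every $\la$ and does not involve the Bethe
equations.

\begin{theorem}\label{power}
Let $y$ and $\tilde y$ be admissible tuples that differ only in the $i$-th entry,
with $k=\deg\tilde y_i-\deg y_i\ge0$. If $R_i$ divides $\Wr(y_i,\tilde y_i)$, then
$$\Omega(\tilde y)=f_i^{\,k}\,\Omega(y)\quad\text{in } M_\la\otimes V .$$
\end{theorem}

For $sl_2$ this is related to the fact that Bethe vectors can be expressed
through the values of $y'/y$ at the marked points, see \cite{FS}.

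\subsection{Expansion along one simple root}\label{exp}
Let $t_1,\dots,t_M$ be the roots of color $i$, and denote the remaining roots by
$u_b$. In this subsection the $u_b$ are pairwise distinct and different from
$z_0,\dots,z_N$.

Let $e=e_i$ and $f=f_i$ generate $sl_2\subset\g$. To each point $p$ among the
$z_j$ and the $u_b$ attach an $sl_2$-module $E_p$. For $p=z_j$ it is generated by
the highest vector of the $j$-th factor of $M_\la\otimes V$. For $p=u_b$ it is
generated by $f_{c(b)}$ under the adjoint action, and it lies in $\n$. Each
generator is a highest vector for $sl_2$, of some weight $m_p$. For $p\ne0$ we
have $f^{m_p+1}E_p=0$, and
$$R_i=\mathrm{const}\prod_{p\ne0}(x-p)^{m_p}.$$
Let $E=\bigotimes E_p$, and let $\ee\in E$ be the product of the generators.

Formula (\ref{wf}), with the points $u_b$ as variables, defines a linear map
$\Pi:E\to M_\la\otimes V$. It is a linear combination of iterated action maps
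with scalar coefficients, so it commutes with $sl_2$. Apply (\ref{ward}) to
$t_1,\dots,t_M$ in turn, using $[f_i,f_i]=0$. This gives
\begin{equation}\label{red}
\omega=\Pi\bigl(F(t_1)\cdots F(t_M)\ee\bigr),\qquad
F(t)=\sum_p\frac{f^{(p)}}{t-p}\,,
\end{equation}
where $\omega$ is the function in (\ref{Om}). The operators $F(t)$ commute with
each other. The partial fraction identity $t/(t-p)=1+p/(t-p)$ gives
$$tF(t)=f+X(t),\qquad X(t)=\sum_{p\ne0}\frac{p\,f^{(p)}}{t-p}\,,$$
where $f=\sum_pf^{(p)}$. The Verma factor does not occur in $X(t)$. Let $S_k$ be
the $k$-th elementary symmetric function of $X(t_1),\dots,X(t_M)$. Then
\begin{equation}\label{expand}
\Omega(y)=\Bigl(\prod_bu_b\Bigr)\sum_{k=0}^Mf_i^{\,M-k}\,\Pi(S_k\ee).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{sing}]
The $sl_2$ relations give
$$e\,F(t_1)\cdots F(t_M)\ee=\sum_a\Bigl(\sum_p\frac{m_p}{t_a-p}
-\sum_{a'\ne a}\frac{2}{t_a-t_{a'}}\Bigr)\prod_{a'\ne a}F(t_{a'})\,\ee .$$
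By (\ref{red}), $e_i\omega$ is therefore a combination of weight functions with
one variable omitted, and the coefficients are multiples of the left sides of
(\ref{BAE}). By Lemma~\ref{reg} this identity of rational functions holds at
every critical tuple. Hence $\Omega(y)$ is singular.

The assignment $f_i\mapsto1$ is a character of $\n$, so it defines a functional on
$M_\la$. Apply it to the component of $\Omega(y)$ in $M_\la\otimes v_\Lambda$. By
(\ref{ward}) the result is $1$. Thus $\Omega(y)\ne0$. Take a nonzero component of
$\Omega(y)$ in $M_\la[\la-\beta]\otimes V$ with minimal $\beta$. It is killed by
all $e_i\otimes1$. If $M_\la$ is irreducible, then $\beta=0$, that is, $b(y)\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{power}}
Assume first that the $u_b$ are as in Section~\ref{exp}. Since
$(f^{(p)})^{m_p+1}=0$ for $p\ne0$, every power $X(t)^j$ with $j\ge1$ has the form
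$G_j(t)/R_i(t)$, where $G_j$ is an operator-valued polynomial of degree less than
$\deg R_i$. The rational function
$$X^j\Bigl(\frac{\tilde y_i'}{\tilde y_i}-\frac{y_i'}{y_i}\Bigr)
=\frac{G_j}{y_i\tilde y_i}\cdot\frac{\Wr(y_i,\tilde y_i)}{R_i}$$
is $O(t^{-2})$ at infinity and has poles only at the roots of $y_i\tilde y_i$. The
sum of its residues is zero. Hence the power sums $\sum_aX(t_a)^j$ are the same for
$y_i$ and $\tilde y_i$. By Newton's identities all the $S_k$ are the same as well,
with $S_k=0$ when $k$ exceeds the degree. The theorem now follows from
(\ref{expand}).

In general some of the $u_b$ may coincide with each other or with some $z_j$. Fix
$K\ge\max(2\deg R_i,\deg\tilde y_i)$. For a nonzero polynomial $P$ of degree at most
$K$, coprime to $R_i$, put
$$\Omega_K(P,u)=f_i^{\,K-\deg P}\,\Omega(P,u),$$
where $P$ is the $i$-th entry of the tuple and $u$ lists the other roots. Formula
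(\ref{expand}) shows that $\Omega$ has no pole along $t_a=\infty$, and that its
value there is $f_i$ applied to the function with $t_a$ omitted. Together with
Lemma~\ref{reg}, this shows that $\Omega_K$ is continuous in $(P,u)$, also where
$\deg P$ drops.

The linear map $P\mapsto\Wr(y_i,P)=y_i^2(P/y_i)'$ from polynomials of degree at
most $K$ to $\C[x]/(R_i)$ is onto, by Hermite interpolation. So its kernel varies
continuously with $u$. Choose configurations $u'\to u$ as in Section~\ref{exp}, and
elements $P'\to\tilde y_i$ of the corresponding kernels. The first part of the proof
gives $\Omega_K(P',u')=\Omega_K(y_i,u')$. In the limit,
$f_i^{K-\deg\tilde y_i}\bigl(\Omega(\tilde y)-f_i^k\Omega(y)\bigr)=0$. It remains to
note that $f_i$ is injective on $M_\la\otimes V$. \qed

\section{Proofs of Theorem~\ref{fertile} and Proposition~\ref{isol}}\label{sF}

\subsection{Limits of good tuples}
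We adapt a limiting argument from \cite{MV1}. Let $\mathcal C$ be the set of tuples
of nonzero holomorphic functions on $D$ that are locally uniform limits of good
tuples.

\begin{lemma}\label{closure}
Let $y\in\mathcal C$. Every local solution of $\Wr(y_i,Y)=\hat R_i$ extends to a
holomorphic function on $D$. Replacing $y_i$ by it gives an element of $\mathcal C$.
\end{lemma}

\begin{proof}
Let $y^{(\sigma)}\to y$ be good tuples. Choose $x_0$ with $y_i(x_0)\ne0$, and a
number $c$. By Lemma~\ref{pencil} there are numbers $c_\sigma\to c$ such that
replacing $y_i^{(\sigma)}$ by
$$Y^{(\sigma)}=y_i^{(\sigma)}\Bigl(c_\sigma+\int_{x_0}^x
\hat R_i^{(\sigma)}\big/(y_i^{(\sigma)})^2\,dx\Bigr)$$
gives a good tuple. Integrating along paths that avoid the zeros of $y_i$, we see
that $Y^{(\sigma)}$ converges locally uniformly away from those zeros. By Cauchy's
formula it converges locally uniformly on $D$. The limit is the solution with
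$Y(x_0)=cy_i(x_0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{fertile}}
Let $D$ be the universal cover of $\C^*$. Put $\hat T_i=x^{\la_i}T_i$ and
$\hat y_i^m=x^{d_i^m}y_i^m$. For $i=i_m$, equation (\ref{rep}) becomes
$\Wr(\hat y_i^{m-1},\hat y_i^m)=\hat R_i(\hat y^{m-1})$. The tuple $y$ is good. By
Lemma~\ref{closure} and induction, every $\hat y^m$ is holomorphic on $D$ and lies in
$\mathcal C$. Since $y_i^m$ is a power series near the origin, it is an entire
function. If $y^{m-1}$ is polynomial, then integrating (\ref{rep}) along rays shows
that $y_i^m$ has polynomial growth. So $y^m$ is polynomial.

Suppose that $y^m$ is admissible. For each $i$, Lemma~\ref{closure} gives a
holomorphic $Y$ with $\Wr(\hat y_i^m,Y)=\hat R_i$. A multiple root of $y_i^m$ would be
a zero of $\hat R_i$, so there is none. The function
$x^{\la^m_i}R_i/(y_i^m)^2=(Y/\hat y_i^m)'$ has no residues on $D$. Hence $y^m$ is
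critical for $\la^m$. \qed

\subsection{Proof of Proposition~\ref{isol}}
The solutions of (\ref{BAE}) form a constructible set. If it is infinite, then it is
unbounded. Choose a sequence of solutions in which every root converges in
$\mathbb P^1$ and some roots tend to infinity. Let $\beta\ne0$ be the sum of the
$\al_{c(a)}$ over the latter roots. Multiply their equations by $t_a$, add, and pass
to the limit. We get
$$2(\la+\nu+\rho,\beta)+(\beta,\beta)=0 .$$
It remains to show that $W\beta\subset Q_+$.

Fix any word. By Theorem~\ref{fertile} the descendants along it are polynomial.
Rescale each polynomial so that its largest coefficient is $1$, and pass to a
subsequence along which all of them converge. The limit of $y$ has weight
$\nu+\beta$. For nonzero polynomials $P,\tilde P$ and $n\notin\Z$, the function
$x^{1-n}\Wr(P,x^n\tilde P)$ is a nonzero polynomial of degree
$\deg P+\deg\tilde P$. So the limits satisfy (\ref{rep}) up to nonzero factors, and
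the limit of $y^m$ has weight $w_m(\nu+\beta)$. But $y^m$ has weight $w_m\nu$, and
degrees cannot increase in a limit. Hence $w_m\beta\in Q_+$. \qed

\section{Proof of Theorem~\ref{main}}\label{sM}

For integral $\la$ the Wronskian equations have free constants of integration, and we
can use them to avoid all collisions of roots. We first reduce to this case.

\subsection{Reduction to integral weights}
The weight $\la$ enters only through $(\la_1,\dots,\la_r)\in\C^r$. Let $Z$ be the
variety of pairs $(\la,t)$, where $t$ lists the roots of a critical tuple of weight
$\nu$. It is defined by $l$ equations in an open subset of $\C^r\times\C^l$. Let $Z_0$
be an irreducible component through the given point. Then $\dim Z_0\ge r$, and the
point is isolated in its fiber over $\C^r$. Hence $\dim Z_0=r$, and $Z_0$ dominates
$\C^r$. It follows that, for any $K$, the points with all $\la_i\in\Z_{\ge K}$ are
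Zariski dense in $Z_0$.

Write $\sum\Lambda_j-\nu^m=\sum l_i^m\al_i$. By (\ref{series}), the Taylor
coefficients of $y_i^q$ of index at most $l_i^q$ are rational functions on $Z_0$,
regular at the given point. On a Zariski open neighborhood of that point they form an
admissible tuple of weight $\nu^q$. There both sides of (\ref{eqmain}) are regular
functions, after shrinking the neighborhood if necessary.

So it suffices to prove the following: if all the $\la_i$ are large integers, then
$y^q$ is a polynomial tuple of weight $\nu^q$, and (\ref{eqmain}) holds whenever this
tuple is admissible. We assume from now on that the $\la_i$ are large integers. Since
the word is reduced, the $n_m$ are large positive integers too.

\subsection{A family of critical tuples}
Consider polynomials $P(x;\ep)$ in $x$ whose coefficients are holomorphic near
$\ep=0$. Say that $P$ \emph{has order $d$} if
$$\bar P(x)=\lim_{\ep\to0}\ep^{-d}P(\ep x;\ep)$$
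exists and has degree $d$. In that case $P(x;0)$ vanishes at $x=0$ to order exactly
$d$. As $\ep\to0$, exactly $d$ roots of $P$ tend to zero, and after division by $\ep$
they tend to the roots of $\bar P$.

We use good tuples on $D=\C$ for two systems: the \emph{original} one, with
$\hat T_i=x^{\la_i}T_i$, and the \emph{local} one, with $\hat T_i=T_i(0)x^{\la_i}$. The
local system has no marked points, and its module $V$ is trivial. In either system, a
\emph{step in the direction $i$} replaces the $i$-th entry $P$ by a solution of
$\Wr(P,\tilde P)=\hat R_i$.

\begin{lemma}\label{family}
There are tuples $Y^m(x;\ep)$, $m=0,\dots,q$, with $Y^0=y$, such that:
\begin{itemize}
\item[(a)] $Y_i^m$ has order $d_i^m$, degree $d_i^m+l_i^m$ and constant nonzero leading
coefficient, and $Y_i^m(x;0)=x^{d_i^m}y_i^m$;
\item[(b)] for small $\ep\ne0$ the tuple $Y^m$ is good for the original system, and the
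tuple $\bar Y^m$ is good for the local system;
\item[(c)] $Y^m$ and $\bar Y^m$ arise from $Y^{m-1}$ and $\bar Y^{m-1}$ by a step in
the direction $i_m$.
\end{itemize}
\end{lemma}

\begin{proof}
The case $m=0$ is clear. Suppose that $Y^{m-1}$ has been constructed. Put $i=i_m$,
$n=n_m$, $h=h_m$, $d=d_i^{m-1}$, $P=Y_i^{m-1}$ and $M=\deg P$. By (a), the polynomial
$\hat R=\hat R_i(Y^{m-1})$ has order $2d+n-1$ and degree $2M+n+h-1$.

For small $\ep\ne0$, Lemma~\ref{pencil} gives a unique polynomial solution of
$\Wr(P,\tilde P)=\hat R$ without the term $x^M$. Its degree is $M+n+h$. Its
coefficients are found from the top down from a triangular system, whose diagonal
entries are nonzero constants. So they are holomorphic at $\ep=0$. The coefficient of
$x^d$ in $P$ is nonzero at $\ep=0$. Adding a multiple of $P$, we can therefore make the
coefficient of $x^d$ in $\tilde P$ equal to $c\,\ep^n$, for any chosen $c\in\C$.

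Let $\delta$ be the lowest total degree in the Taylor series of $\tilde P$ in
$(x,\ep)$, and let $g=\lim\ep^{-\delta}\tilde P(\ep x;\ep)\ne0$. Rescaling the
Wronskian equation gives
$$\ep^{d+\delta}\bigl(\Wr(\bar P,g)+o(1)\bigr)
=\ep^{2d+n}\bigl(\bar R+o(1)\bigr),$$
where $\bar R=\hat R_i(\bar Y^{m-1})$ is formed in the local system. Thus
$\delta\le d+n$. If $\delta<d+n$, then $g$ is a nonzero multiple of $\bar P$, so it
contains $x^d$. This is impossible, since the coefficient of $x^d$ in $g$ is
$\lim c\,\ep^{n+d-\delta}=0$. Hence $\delta=d+n$ and $\Wr(\bar P,g)=\bar R$. Comparing
degrees gives $\deg g=d+n$. So $\tilde P$ has order $d+n=d_i^m$.

Put $Y_i^m=\tilde P$. At $\ep=0$ we have $\tilde P=x^{d+n}\tilde y$ for a polynomial
$\tilde y$ that solves (\ref{rep}). Therefore $\tilde y=y_i^m$. This proves (a) and (c).

Fix a small $\ep_0\ne0$. As $c$ varies, $g$ and $\tilde P(x;\ep_0)$ run through the
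lines of Lemma~\ref{pencil}. So for all but finitely many $c$, both $\bar Y^m$ and
$Y^m(x;\ep_0)$ are good. Choose such a $c$. The resultant of $\tilde P$ and $\hat R$ is
holomorphic in $\ep$ and nonzero at $\ep_0$. Hence $Y^m$ is good for all small
$\ep\ne0$.
\end{proof}

In particular, $y^q$ is a polynomial tuple of weight $\nu^q$.

\subsection{The limit $\ep\to0$}
Let $\Omega_0\in M_\la$ denote the function (\ref{Om}) for the local system. Apply
Theorem~\ref{power} to each step in Lemma~\ref{family}. For small $\ep\neq0$ we obtain
\begin{align}
\Omega(Y^q)&=f_{i_q}^{\,n_q+h_q}\cdots f_{i_1}^{\,n_1+h_1}\,\Omega(y),\label{big}\\
\Omega_0(\bar Y^q)&=f_{i_q}^{\,n_q}\cdots f_{i_1}^{\,n_1}\,v_\la\ne0.\label{small}
\end{align}
Let $\Xi$ be the component of $\Omega(Y^q)$ in $M_\la[\la^q]\otimes V$. The vector
$\Omega(y)$ is singular by Lemma~\ref{sing}. So we may apply Lemma~\ref{verma} to
(\ref{big}) $q$ times. Using (\ref{small}), we find
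\begin{equation}\label{Xi1}
\Xi=\Omega_0(\bar Y^q)\otimes\prod_{m=1}^q\frac{(n_m+h_m)!}{n_m!}\;A_w(\la)\,b(y).
\end{equation}
In particular, $\Xi$ does not depend on $\ep$.

Now compute $\Xi$ from (\ref{wf}). Call the roots of $Y^q$ that tend to zero
\emph{near}, and write them as $\ep\tau_a$. Call the other roots \emph{far}. Regard
$\Omega$ as a rational function of $\ep$, the $\tau_a$ and the far roots. In each term
the coefficient is a product of factors $t_a/(t_a-t')$, where $t'$ is the next point in
the string of $t_a$, or the point $z_j$ at its end. None of these factors has a pole
along $\ep=0$. A factor vanishes at $\ep=0$ if $t_a$ is near and $t'$ is either far or
one of $z_1,\dots,z_N$.

So in every term that survives at $\ep=0$, all near roots lie in the string attached to
the origin. Their simple roots add up to $\la-\la^q$. In the component
$M_\la[\la^q]\otimes V$, this string therefore consists exactly of the near roots. Hence
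the restriction of that component to $\ep=0$ is $\Omega_0$ of the $\tau_a$, tensored
with $b$ of the far roots.

As $\ep\to0$, the $\tau_a$ tend to the roots of $\bar Y^q$, and the far roots tend to
the roots of $y^q$. Both tuples are admissible. By Lemma~\ref{reg}, our rational
function is regular at the limit point. Thus
\begin{equation}\label{Xi2}
\Xi=\Omega_0(\bar Y^q)\otimes b(y^q).
\end{equation}
Comparing (\ref{Xi1}) with (\ref{Xi2}) gives (\ref{eqmain}). \qed

\appendix

\section{The quasi-periodic Gaudin model}

Fix a weight $\mu$ with $\langle\mu,\al^\vee\rangle\ne0$ for all real roots $\al$. In
this model the first term of (\ref{BAE}) is replaced by $(\mu,\al_{c(a)})$, and
admissibility imposes no condition at the origin. The Bethe vector is $\omega_V(y)$.
Reproduction replaces $\mu$ by $s_i\mu$, and $y_i$ by the polynomial solution of
$$\Wr(y_i,e^{\mu_ix}\tilde y_i)=e^{\mu_ix}R_i .$$
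Put $\mu^{(m)}=\langle w_{m-1}\mu,\al_{i_m}^\vee\rangle$ and
$\bar s_i=\exp(f_i)\exp(-e_i)\exp(f_i)$.

\begin{theorem}
Let $y$ be a critical tuple of this model.
\begin{itemize}
\item[(a)] The descendants of $y$ exist along every word.
\item[(b)] If $(\mu,\beta)\ne0$ for all $\beta$ as in Proposition~\ref{isol}, then $y$ is
isolated. In particular this holds if $\g$ is finite-dimensional.
\item[(c)] If $y$ is isolated, the word is reduced, and $y^q$ is admissible, then
$$\omega_V(y^q)=\prod_{m=1}^q(\mu^{(m)})^{h_m}\;
\bar s_{i_q}\cdots\bar s_{i_1}\,\omega_V(y).$$
\end{itemize}
\end{theorem}

\begin{proof}
(a) Apply Lemma~\ref{closure} with $D=\C$ and $\hat T_i=e^{\mu_ix}T_i$. At the $m$-th step
it shows that $e^{\mu^{(m)}x}R_i/y_i^2$ has no residues. This function then has a
primitive equal to $e^{\mu^{(m)}x}$ times a rational function. By the lemma again, the
product of this primitive with $y_i$ has no poles.

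(b) Argue as in Proposition~\ref{isol}. The sum of the equations for the roots that tend
to infinity gives $(\mu,\beta)=0$. The polynomial
$e^{-\mu_ix}\Wr(P,e^{\mu_ix}\tilde P)$ has degree $\deg P+\deg\tilde P$, and this gives
$W\beta\subset Q_+$ as before.

(c) Take the trigonometric model with $\la=K\mu-\rho$ and with the origin moved to $-K$.
Then $n_m=K\mu^{(m)}$. Let $K\to\infty$ through values for which no $n_m$ is an integer.
The Bethe equations converge to the quasi-periodic ones. An isolated zero of a
holomorphic map persists under small perturbations, so there are isolated critical
tuples $y_K\to y$. After rescaling $\tilde y_i$, equation (\ref{rep}) at the $m$-th step
reads
$$\mu^{(m)}y_i\tilde y_i+(1+x/K)\Wr(y_i,\tilde y_i)=R_i .$$
The left side is a linear operator in $\tilde y_i$ on polynomials of bounded degree, and
its limit is injective. Hence $y_K^q\to y^q$, and Theorem~\ref{main} applies to $y_K$.

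We have $b(y_K)=K^l(\omega_V(y)+o(1))$, and $y^q$ has $l+\sum h_m$ roots. The scalar in
(\ref{eqmain}) is asymptotic to $\prod(K\mu^{(m)})^{h_m}$. Finally, as $n\to\infty$ the
operator (\ref{A}) tends to the component of $\exp(f_i)\exp(-e_i)=\exp(e_i)\bar s_i$ that
maps $V[\nu]$ to $V[s_i\nu]$. This component is $\bar s_i$.
\end{proof}

\section{The elliptic Gaudin model}

Let $\g$ be finite-dimensional and $\nu=0$. Let $\theta$ be the odd theta function for the
lattice $\Z+\tau\Z$, and let the $z_j$ be distinct modulo the lattice. Put
$\iota=2\pi\sqrt{-1}$ and
$$\sigma_\eta(x)=\frac{\theta'(0)\,\theta(\eta-x)}{\theta(\eta)\,\theta(x)} .$$
This function is $1$-periodic in both variables and has residue $1$ at $x=0$. Also
$\sigma_\eta(x+\tau)=e^{\iota\eta}\sigma_\eta(x)$ and
$\sigma_{\eta+\tau}(x)=e^{\iota x}\sigma_\eta(x)$.

We recall the Bethe ansatz of \cite{FV}. In (\ref{BAE}), replace the first term by
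$-(\mu,\al_{c(a)})$, and each fraction $1/x$ by $\theta'(x)/\theta(x)$. Let $H\in\h$, and
put $\eta_a=\gamma_a(H)$ if $x_a$ has weight $-\gamma_a$. In (\ref{wf}), omit the factor
$j=0$ and give a string the coefficient
$$\sigma_{\eta_{a_1}}(t_{a_1}-t_{a_2})\,
\sigma_{\eta_{a_1}+\eta_{a_2}}(t_{a_2}-t_{a_3})\cdots
\sigma_{\eta_{a_1}+\dots+\eta_{a_p}}(t_{a_p}-z_j).$$
For a solution $(t,\mu)$, the $V[0]$-valued function
$\psi_{t,\mu}(H)=e^{\mu(H)}\omega_V$ is an eigenfunction of the KZB operators.

Fix $i$ with $e^{\mu_i}\ne1$, and use the notation of Section~\ref{exp} without the point
$0$. Assume that the $u_b$ and the $z_j$ are pairwise distinct modulo the lattice. Put
$$y=e^{\mu_ix/2}\prod_{a=1}^M\theta(x-t_a),\qquad R=\prod_p\theta(x-p)^{m_p},\qquad
\sum_pm_p=2M .$$
The equations of color $i$ say that $R/y^2$ has no residues. This function has constant
multipliers, and the multiplier for $x\mapsto x+1$ is $e^{-\mu_i}\neq1$. So it has a unique
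primitive with the same multipliers. The product of this primitive with $y$ is a theta
function $\tilde y$ of order $M$, which can be written as
$\mathrm{const}\cdot e^{-\mu_ix/2}\prod\theta(x-\tilde t_a)$. Since $\Wr(y,\tilde y)=R$, we
have
\begin{equation}\label{abel}
\sum t_a+\sum\tilde t_a\equiv\sum m_p\,p\pmod{\Z}.
\end{equation}
Let $\tilde t$ be obtained from $t$ by replacing the roots of $y$ with those of $\tilde y$.
Suppose that $\tilde y$ has no common zero with $R$. Then $(\tilde t,s_i\mu)$ is a solution,
by the argument of Lemma~\ref{pencil}.

\begin{theorem}
Under these assumptions,
$\bar s_i\,\psi_{t,\mu}(s_iH)=\psi_{\tilde t,\,s_i\mu}(H)$.
\end{theorem}

For tensor powers of the two-dimensional $sl_2$-module, the proportionality of the two sides
was studied in \cite{ThV}.

\begin{proof}
\emph{Reduction to $sl_2$.} Identity (\ref{ward}) holds with the kernel $\sigma_{\eta_1}$,
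because both sides have the same residues and multipliers in $t_1$. Put $\eta=\al_i(H)$ and
$\mu^\perp=\mu-\mu_i\al_i/2$. As in (\ref{red}),
$\psi_{t,\mu}(H)=e^{\mu^\perp(H)}\,\Pi_H\,\phi_y(\eta)$, where
$$\phi_y(\eta)=e^{\mu_i\eta/2}\prod_{a=1}^M\Bigl(\sum_p\sigma_\eta(t_a-p)f^{(p)}\Bigr)\ee .$$
The function $\phi_y$ depends only on $y$ up to a factor, and not on the choice of
representatives $t_a$. The maps $\Pi_H$ satisfy $\bar s_i\Pi_{s_iH}=\Pi_H\bar s_i$. So it
suffices to prove that
$$\chi(\eta)=\bar s_i\phi_y(-\eta)-\phi_{\tilde y}(\eta)$$
is zero.

Consider the coefficient of $\prod(f^{(p)})^{k_p}\ee$ in $\phi_y$. Under the shifts of $\eta$
by $1$ and $\tau$ it has the multipliers $e^{\mu_i/2}$ and
$\exp(\mu_i\tau/2+\iota\sum t_a-\iota\sum k_pp)$. The operator $\bar s_i$ replaces $k_p$ by
$m_p-k_p$. By (\ref{abel}), the two terms of $\chi$ have the same multipliers in each
component. Their poles lie on the lattice. An entire function with constant multipliers is a
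multiple of an exponential. Hence it is enough to show that $\chi=O(\eta)$ at $\eta=0$. We do
this in two steps.

\emph{Step 1: $\bar s_i\phi_y(-\eta)-\phi_y(\eta)=O(\eta)$.} By \cite{FV}, $\phi_y$ is an
eigenfunction of the second order KZB operator for $sl_2$. This operator is proportional to
$\partial_\eta^2-U(\eta)$ with $U=ef\,\eta^{-2}+O(\eta^{-1})$, and it commutes with the
involution $\phi\mapsto\bar s_i\phi(-\eta)$. So the difference in question is an
anti-invariant eigenfunction. If it is nonzero, let $v\eta^k$ be its leading term. Then
$efv=k(k-1)v$ and $\bar s_iv=-(-1)^kv$. If $k\le0$, the first equation places $v$ in the
isotypic component of highest weight $-2k$. There $\bar s_i$ acts on the zero weight space as
$(-1)^k$, a contradiction.

\emph{Step 2: $\phi_y-\phi_{\tilde y}=O(\eta)$.} Take all roots in one fundamental
parallelogram, and write $y$ and $\tilde y$ as constant multiples of
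$e^{\kappa x}\prod\theta(x-t_a)$ and $e^{\tilde\kappa x}\prod\theta(x-\tilde t_a)$. Put
$$G_\eta(t)=\sum_pf^{(p)}\frac{\theta(t-p-\eta)}{\theta(t-p)}=f+\sum_{k\ge1}\eta^kX_k(t).$$
Then $\phi_y=(-\theta'(0)/\theta(\eta))^Me^{\kappa\eta}\prod G_\eta(t_a)\,\ee$. Let $\zeta$ be a
formal variable, and put
$$L(t)=\log\Bigl(1+\sum_{k\ge1}\zeta^kf^{k-1}X_k(t)\Bigr).$$
Treat the $f^{(p)}$ for a moment as independent commuting variables. Then the argument of the
logarithm is $G_{f\zeta}(t)/f$, which gives $L(t+1)=L(t)$ and $L(t+\tau)=L(t)+\iota f\zeta$.

On $E$, the pole of $L$ at $p$ has order at most $m_p$, because $(f^{(p)})^{m_p+1}=0$. The
elliptic differential $d\log(\tilde y/y)=R\,dx/(y\tilde y)$ vanishes at $p$ to order $m_p$. Its
period along the horizontal side is $\tilde\kappa-\kappa$. Integrating $L\,d\log(\tilde y/y)$
around the parallelogram, we get
$$\kappa f\zeta+\sum L(t_a)=\tilde\kappa f\zeta+\sum L(\tilde t_a).$$
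For $k\le M$, the coefficient of $\eta^k$ in $e^{\kappa\eta}\prod G_\eta(t_a)$ is $f^{M-k}$
times the coefficient of $\zeta^k$ in the exponential of the left side. So these coefficients
are the same for $y$ and $\tilde y$. This completes Step~2 and the proof.
\end{proof}

\end{document}
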